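# Conformal restriction: one hull is enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chordal restriction measures are characterized by a covariance relation that is imposed for all hulls. We show that it suffices to impose it for a single hull, and for just two of the conformal maps that remove this hull. Any hull will do that meets both half-lines and is not symmetric about the imaginary axis. In particular, SLE$_{8/3}$ is the only random simple curve that is invariant in law under $z\mapsto 2z$ and satisfies restriction for one such hull. The reduction to one hull holds for every central charge. We also determine exactly which restriction relations follow from each of the remaining hulls, and we note that one map is not enough.

## 1 Introduction

Conformal restriction arose in the study of Brownian intersection exponents [LW00] and was developed by Lawler, Schramm and Werner in [LSW]. Its strength is that a symmetry determines a law. This is how the Brownian frontier is described by SLE$_{8/3}$, and it is the main argument for SLE$_{8/3}$ as the scaling limit of the self-avoiding walk [LSW04]. The symmetry in question is covariance under an infinite-dimensional semigroup of conformal maps. We show here that two elements of this semigroup already force all the rest.

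We first recall the setting. A *hull* is a bounded set $A=\overline{A\cap\mathbb H}$ such that $0\notin A$ and $\mathbb H\setminus A$ is connected and simply connected. The set of hulls is denoted by $\mathcal Q^*$. The conformal maps from $\mathbb H\setminus A$ onto $\mathbb H$ that fix $0$ and $\infty$ are the maps $a\Phi_A$, $a>0$, where $\Phi_A(z)/z\to1$ at infinity. We say that these maps *remove* $A$.

Let $\mathcal K$ be the space of compact connected subsets $K$ of the Riemann sphere with $\{0,\infty\}\subset K\subset\mathbb H\cup\{0,\infty\}$. It contains the space $\Omega$ of filled sets considered in [LSW], once $0$ and $\infty$ are added to these sets. Let $\Lambda(E,E')$ be the Brownian loop measure [LW04] of the set of loops in $\mathbb H$ that meet both $E$ and $E'$.

Fix $c\in\mathbb R$, and let $\Phi$ remove $A$. A probability measure $\mathbf P$ on $\mathcal K$ is *$c$-covariant under $\Phi$*, with multiplier $p\in(0,\infty)$, if
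$$
\mathbf E\Big[1_{\{K\cap A=\emptyset\}}\,e^{\frac c2\Lambda(K,A)}\,F(\Phi(K))\Big]=p\,\mathbf E[F(K)]\tag{1.1}
$$
for all Borel $F\ge0$. When $c=0$, this says that $K$ avoids $A$ with probability $p$, and that the conditional law of $\Phi(K)$ on this event is $\mathbf P$.

The main theorem of [LSW] concerns the laws on $\Omega$ that are $0$-covariant under all maps removing all hulls. They satisfy $p=\Phi_A'(0)^\alpha$ for some $\alpha$. There is exactly one for each $\alpha\ge5/8$ and none for $\alpha<5/8$, and the only one carried by simple curves is SLE$_{8/3}$. Radial and trichordal versions were obtained by Wu [Wu] and Qian [Q18].

For $c=(3\kappa-8)(6-\kappa)/(2\kappa)\le1$, where $\kappa\in(0,4]$, the corresponding measures were constructed by Qian [Q21]. Their uniqueness was proved by Cai and Gao [CG] for $0<c\le1$, by Cai [C] for $-2\le c<0$, and by Xie [X] in general. The outcome [X, Theorem 1.4] is that a law on filled sets that is $c$-covariant under all maps removing all hulls, with $p=\Phi_A'(0)^\alpha$, exists if and only if $\alpha\ge(6-\kappa)/(2\kappa)$, and is then unique. We denote it by $\mathbf P_{c,\alpha}$. All of these characterizations assume the restriction relation for every hull.

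There are three evident subsemigroups of $\mathcal Q^*$. The class $\mathcal Q_+$ consists of the hulls with $A\cap\mathbb R\subset(0,\infty)$, the class $\mathcal Q_-$ is its mirror image, and $\mathcal Q_s$ consists of the hulls that are symmetric about the imaginary axis. For a nonempty hull $A$, let $\mathcal Q(A)$ be the smallest of $\mathcal Q_+,\mathcal Q_-,\mathcal Q_s,\mathcal Q^*$ that contains $A$. Thus $\mathcal Q(A)=\mathcal Q^*$ when $A$ meets both half-lines and is not symmetric.

**Theorem 1.1.** *Let $c\in\mathbb R$, let $\mathbf P$ be a probability measure on $\mathcal K$, and let $A$ be a nonempty hull. Suppose that $\mathbf P$ is $c$-covariant under two distinct maps that remove $A$. Then:*

1. *$\mathbf P$ is invariant under all dilations.*
2. *There is an $\alpha\in\mathbb R$ such that, for every $B\in\mathcal Q(A)$, the measure $\mathbf P$ is $c$-covariant under $\Phi_B$ with multiplier $\Phi_B'(0)^\alpha$.*

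No regularity, moment or ergodicity assumption is made on $\mathbf P$. Combining the theorem with the classification recalled above gives the following.

**Corollary 1.2.** *Let $c\le1$, and let $A$ be a hull that meets both half-lines and is not symmetric. The probability measures on $\Omega$ that are $c$-covariant under two distinct maps removing $A$ are exactly the $\mathbf P_{c,\alpha}$, $\alpha\ge(6-\kappa)/(2\kappa)$. For $c=0$, the only one carried by simple curves is SLE$_{8/3}$.*

For instance, let $A=[1,1+i]\cup[-1,-1+2i]$, and let $\gamma$ be a random simple curve from $0$ to $\infty$ in $\mathbb H$ that avoids $A$ with positive probability. Suppose that $2\gamma$ has the law of $\gamma$, and that so does $\Phi_A(\gamma)$ given $\gamma\cap A=\emptyset$. Then $\gamma$ is SLE$_{8/3}$.

The class $\mathcal Q(A)$ and the number of maps are both optimal.

**Proposition 1.3.**

1. *Given $c$ and $\mathbf P$, let $\mathcal R$ consist of the empty hull and all hulls $A$ such that $\mathbf P$ is $c$-covariant under two distinct maps removing $A$. Then $\mathcal R$ is one of $\{\emptyset\},\mathcal Q_+,\mathcal Q_-,\mathcal Q_s,\mathcal Q^*$.*
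2. *For every $c\le1$, each of the five cases occurs for a law on simple curves.*
3. *For every map $\Phi$ removing a nonempty hull, some law on simple curves is $0$-covariant under $\Phi$ and is not scale-invariant.*

The proof of Theorem 1.1 studies the Lie algebra of vector fields whose flows preserve $\mathbf P$ in the sense of (1.1). Such vector fields are familiar when full restriction is assumed: see [LSW, §8.5], [FW], and, for loops, [BJ, GQW]. Here none is given in advance. We produce them by iterating commutators close to the identity. The idea of finding flows in the closure of a pseudogroup comes from the work of Shcherbakov and Nakai on conformal germs; see [N]. Our commutators act at two distant scales at once, and the main step is to separate these scales by means of the ergodic theorem.

The paper is organized as follows. Sections 2 and 3 introduce local symmetries and the Lie algebra. Section 4 separates the two scales, and Section 5 deduces scale invariance. In Section 6 we show that the Lie algebra contains the vector fields of Loewner's equation. Theorem 1.1 is proved in Section 7 and Proposition 1.3 in Section 8.

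## 2 Preliminaries

We fix $c\in\mathbb R$. The space $\mathcal K$ carries the Hausdorff distance associated with the spherical metric. It is a $G_\delta$ subset of a compact metric space, hence Polish. Convergence of maps into $\hat{\mathbb C}$ refers to the spherical metric.

**Hulls.** We use three facts from [LSW].

* If $A\ne\emptyset$, then $0<\Phi_A'(0)<1$. Indeed, this is the probability that a Brownian excursion avoids $A$ [LSW, Proposition 4.1].
* The maps $\Phi_A$ form a semigroup, and each is of the form $\Phi_{A_+}\circ\Phi_{A_-}$ with $A_\pm\in\mathcal Q_\pm$ [LSW, §2].
* For $t\ge0$, the time-$t$ map of $\dot z=2z/(z-1)$ is $\Phi_B$ for some $B\in\mathcal Q_+$. Call a hull *elementary* if its map is a finite composition of conjugates of these maps by dilations. For every $B\in\mathcal Q_+$ there are elementary hulls $B_n$, whose union is bounded away from $0$ and $\infty$, such that $\Phi_{B_n}\to\Phi_B$ locally uniformly in $\mathbb H\setminus B$ [LSW, Lemma 3.5 and its proof].

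In the last statement, $|\Phi_{B_n}(z)-z|$ is bounded uniformly in $n$ and $z$. Schwarz reflection and Vitali's theorem therefore give convergence near $0$, and then, for some $R>1$,
$$
\Phi_{B_n}^{-1}\to\Phi_B^{-1}\quad\text{locally uniformly on }\hat{\mathbb C}\setminus[1/R,R].\tag{2.1}
$$

**Slit spheres.** For $R>1$, set
$$
I_R=[-R,-1/R]\cup[1/R,R],\qquad W_R=\hat{\mathbb C}\setminus I_R .
$$
Let $d$ be the distance on $\mathbb C\setminus\{0\}$ defined by $|dz|/|z|$. When $R$ is fixed and $0<\eta<1$, we write $U_\eta$ for the complement in $\hat{\mathbb C}$ of the closed $\eta$-neighborhood of $I_R$ for $d$. It is bounded by two Jordan curves. Every $K\in\mathcal K$ lies in $U_\eta$ for small $\eta$.

**Charts.** Let $U\subset\hat{\mathbb C}$ be an open set that contains $0$ and $\infty$ and is symmetric about the real axis. A *chart* on $U$ is an injective holomorphic map $\phi:U\to\hat{\mathbb C}$ that fixes $0$ and $\infty$, commutes with conjugation, and sends $U\cap\mathbb H$ into $\mathbb H$. Inverses of charts are charts, and so are compositions, on their natural domains. By reflection, $\Phi_A^{-1}$ is a chart on $W_R$ for large $R$.

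Put $\phi'(\infty)=\lim_{z\to\infty}\phi(z)/z$. For $K\subset U$ we have
$$
\lim_{s\to\infty}\operatorname{dist}\big(s\phi(K),\,s\phi'(0)K\big)=0,\qquad
\lim_{s\to0}\operatorname{dist}\big(s\phi(K),\,s\phi'(\infty)K\big)=0.\tag{2.2}
$$
For the first limit, note that $d(\phi(z),\phi'(0)z)$ is small for $z$ near $0$, while the other points are sent close to $\infty$ by both maps. The second limit is similar.

**Loops.** The Brownian loop measure is conformally invariant and compatible with restriction to subdomains [LW04]. For each $\delta>0$, the loops in $\mathbb H$ of spherical diameter at least $\delta$ have finite mass, as one sees by rotating $\mathbb H$ onto the unit disk.

**Lemma 2.1.** *Let $E_n\to E$ and $E_n'\to E'$ be Hausdorff convergent sequences of compact subsets of $\hat{\mathbb C}$, with $E\cap E'=\emptyset$. Suppose that the diameters of the components of all the $E_n$ and $E_n'$ are bounded away from zero. Then $\Lambda(E_n,E_n')\to\Lambda(E,E')$.*

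**Proof.** A loop that misses $E$ misses $E_n$ for large $n$. Almost every loop that meets $E$ contains arbitrarily small closed curves surrounding a point of $E$. This follows from the strong Markov property of the Brownian bridge at its hitting time of $E$. Such a loop meets $E_n$ for large $n$. The same applies to $E'$, and dominated convergence concludes. ∎

**The cocycle.** For a chart $\phi$ on $U$ and $K\subset U$, set
$$
\omega(\phi,K)=\Lambda(K,\mathbb H\setminus U)-\Lambda(\phi(K),\mathbb H\setminus\phi(U)).
$$
Both terms are finite. By conformal invariance, the difference does not change if $U$ is replaced by a smaller neighborhood of $K$. Hence $\omega(\psi\circ\phi,K)=\omega(\phi,K)+\omega(\psi,\phi(K))$. Moreover, $\omega$ vanishes for dilations, and $\omega(\Phi_A,K)=\Lambda(K,A)$. If $V$ is open and $K\subset V\subset\overline V\subset U$, then
$$
\omega(\phi,K)=\Lambda(K,\partial V)-\Lambda(\phi(K),\phi(\partial V)).\tag{2.3}
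$$
We always take $V$ to be bounded by finitely many Jordan curves, so that Lemma 2.1 applies. In particular, $\omega(\phi,\cdot)$ is bounded and continuous on $\{K\subset L\}$ for each compact $L\subset U$.

**Symmetries.** Write
$$
\phi^*F(K)=1_{\{K\subset U\}}\,e^{\frac c2\omega(\phi,K)}F(\phi(K)).
$$
We call $\phi$ a *symmetry* of $\mathbf P$, with multiplier $p\in(0,\infty)$, if $\mathbf E[\phi^*F]=p\,\mathbf E[F]$ for all Borel $F\ge0$ that vanish off $\{K\subset\phi(U)\}$. This property depends only on the restriction of $\phi$ to $\mathbb H$. For a map removing a hull, it is (1.1).

Restrictions, inverses and compositions of symmetries are symmetries, and multipliers multiply under composition. The multiplier is unique when $\mathbf P[K\subset\phi(U)]>0$.

A *test function* for an open set $V$ is a bounded Lipschitz function $F\ge0$ that vanishes off $\{K\subset L\}$ for some compact $L\subset V$. The indicator of any open subset of $\{K\subset V\}$ is an increasing limit of test functions. It is therefore enough to check the definition of a symmetry on test functions for $\phi(U)$.

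**Lemma 2.2.** *Let $\phi$ be a chart on $U$. Let $\phi_n$ be symmetries with multipliers $p_n$ which, on each compact subset of $U$, are eventually defined and converge uniformly to $\phi$. Assume that either*

*(a) $p_n$ converges in $(0,\infty)$, or*

*(b) both $\mathbf P[K\subset U]$ and $\mathbf P[K\subset\phi(U)]$ are positive.*

*Then $p_n$ has a limit $p\in(0,\infty)$, and $\phi$ is a symmetry with multiplier $p$.*

**Proof.** Let $F$ be a test function for $\phi(U)$, vanishing off $\{K\subset L\}$. By Hurwitz's theorem, there is a compact $L'\subset U$ with $L\subset\phi_n(L')$ for large $n$. Then $\mathbf E[\phi_n^*F]=p_n\mathbf E[F]$, and $\phi_n^*F$ vanishes off $\{K\subset L'\}$. By (2.3) and Lemma 2.1, $\phi_n^*F\to\phi^*F$ pointwise and boundedly. This settles case (a). In case (b), choose $F$ with $\mathbf E[F]>0$ and $\mathbf E[\phi^*F]>0$ to see that (a) holds. ∎

## 3 Vector fields

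Let $\mathcal O_R$ be the real vector space of holomorphic functions $u:W_R\to\mathbb C$ with $u(\bar z)=\overline{u(z)}$, with the topology of locally uniform convergence. Its elements are holomorphic at $0$ and at $\infty$. Set $\mathcal O=\bigcup_R\mathcal O_R$.

We identify $u$ with the vector field $zu(z)\partial_z$. With $D=z\partial_z$, the bracket is
$$
[u,v]=u\,Dv-v\,Du.
$$
Let $\phi^u_t$ be the time-$t$ map of $\dot z=zu(z)$, on its maximal domain in $W_R$. It is a chart. Trajectories started in $\mathbb H$ stay in $\mathbb H$, so its restriction to $\mathbb H$ is not affected by changing $R$ or by extending $u$ across more of the real line.

Let $\mathfrak g$ be the set of $u\in\mathcal O$ for which there is a real number $\chi(u)$ such that $\phi_t^u$ is a symmetry of $\mathbf P$ with multiplier $e^{t\chi(u)}$ for every $t\in\mathbb R$. The number $\chi(u)$ is unique, because $\mathbf P[K\subset U_\eta]\to1$ as $\eta\to0$.

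**Lemma 3.1.**

1. *Let $u\in\mathcal O_R$. Suppose that for each small $\eta$, the restriction of $\phi^u_t$ to $U_\eta$ is a symmetry for all sufficiently small $t>0$. Then $u\in\mathfrak g$.*
2. *$\mathfrak g$ is a Lie algebra. The map $\chi$ is linear and vanishes on brackets.*
3. *$\mathfrak g\cap\mathcal O_R$ is closed in $\mathcal O_R$, and $\chi$ is continuous on it.*
4. *If $\mathbf P$ is invariant under $z\mapsto az$ and $u\in\mathfrak g$, then $u(a\,\cdot)\in\mathfrak g$, with the same value of $\chi$.*

**Proof.** 1. Take $\eta$ with $\mathbf P[K\subset U_{2\eta}]>0$. For small times, the multiplier $p(t)$ is unique, satisfies $p(s+t)=p(s)p(t)$, and is continuous by Lemma 2.2(b). So $p(t)=e^{t\chi}$, and by uniqueness $\chi$ does not depend on $\eta$.

Now let $t>0$ be arbitrary. Composing small steps shows that $\phi_t^u$ is a symmetry with multiplier $e^{t\chi}$ on the set of points whose trajectory stays in $U_\eta$ up to time $t$. Let $\eta\to0$ and apply Lemma 2.2(a). Negative times follow by inversion.

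2. Scalar multiples are clear. For sums and brackets, apply Lemma 2.2(a) to the usual product formulas
$$
(\phi^u_{t/k}\circ\phi^v_{t/k})^k\to\phi^{u+v}_t,\qquad
(\phi^v_{-s}\circ\phi^u_{-s}\circ\phi^v_s\circ\phi^u_s)^k\to\phi^{[u,v]}_t,
$$
where $t>0$, $s=\sqrt{t/k}$, and powers denote iterates.

3. Let $u_n\to u$ with $u_n\in\mathfrak g\cap\mathcal O_R$. Lemma 2.2(b), applied at one small time, shows that $\chi(u_n)$ converges. Then Lemma 2.2(a) applies at all times.

4. Conjugate the flow by the dilation. ∎

## 4 Separating two scales

In Sections 4, 5 and 6, we assume that **$\mathbf P$ is invariant and ergodic under $K\mapsto\lambda K$**, for some $\lambda>1$. We put $\epsilon_n=\lambda^{-n}$.

Fix $R$, and set $U_{\eta,n}=U_\eta\cap\epsilon_nU_\eta$. We say that functions $h_n$ *converge on two scales to $(u,v)$* if, for each $\eta$, they are defined and holomorphic on $U_{\eta,n}$ for large $n$, and
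$$
h_n(z)\to u(z),\qquad h_n(\epsilon_nz)\to v(z)
$$
locally uniformly on $W_R\setminus\{0,\infty\}$.

For large $n$, the boundary of $U_{\eta,n}$ is $\partial U_\eta\cup\epsilon_n\partial U_\eta$. The maximum principle thus gives
$$
\limsup_{n\to\infty}\ \sup_{U_{\eta,n}}|h_n|<\infty.\tag{4.1}
$$
In particular, $u$ and $v$ extend holomorphically to $0$ and $\infty$.

**Proposition 4.1.** *Let $\psi_n$ be symmetries with multipliers $e^{\delta_n\chi_n}$, where $\delta_n>0$, $\delta_n\to0$, and $\chi_n$ converges in $\mathbb R$. Suppose that*
$$
h_n(z)=\frac1{\delta_n}\Big(\frac{\psi_n(z)}z-1\Big)
$$
*converges on two scales to $(u,v)$. Then $u\in\mathfrak g$ and $v\in\mathfrak g$.*

**Proof.** Fix $\eta<1/7$ with $\mathbf P[K\subset U_{6\eta}]>0$. Throughout, $n$ is large. By (4.1), there is a $C>0$ with $|h_n|\le C$ on $U_{\eta,n}$. So $\psi_n$ moves the points of this set by at most $2C\delta_n$ in the distance $d$. Fix $0<t<\eta/(2C)$, and set
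$$
\Psi_n=\psi_n^{\lfloor t/\delta_n\rfloor},\qquad
\tilde\Psi_n(z)=\epsilon_n^{-1}\Psi_n(\epsilon_nz),\qquad
\phi=\phi^u_t,\qquad\tilde\phi=\phi^v_t.
$$
We regard $\Psi_n$ as a chart on $U_{2\eta,n}$, and $\phi,\tilde\phi$ as charts on $U_{2\eta}$. All of these maps move points by less than $\eta$. The map $\Psi_n$ is a symmetry, and its multiplier tends to some $p\in(0,\infty)$.

By the convergence of Euler's method, $\Psi_n\to\phi$ and $\tilde\Psi_n\to\tilde\phi$ locally uniformly on $U_{2\eta}\setminus\{0,\infty\}$. The bound on the displacements takes care of the points near $0$ and $\infty$. So the spherical distance between $\Psi_n$ and $\phi$ tends to zero uniformly on $\overline{U_{3\eta,n}}$. The same holds for $\tilde\Psi_n$ and $\tilde\phi$ on $\epsilon_n^{-1}\overline{U_{3\eta,n}}$.

We also have $\Psi_n(U_{4\eta,n})\supset U_{5\eta,n}$. Indeed, for $w\in U_{5\eta,n}\setminus\{0,\infty\}$, the map $z\mapsto wz/\Psi_n(z)$ sends the closed $d$-ball of radius $\eta$ about $w$ into itself, and so has a fixed point.

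Let $F_1,F_2$ be test functions for $U_{5\eta}$, and put $F^{(n)}(K)=F_1(K)F_2(\lambda^nK)$. By the last inclusion,
$$
\mathbf E[\Psi_n^*F^{(n)}]=p\,\mathbf E[F_1(K)F_2(\lambda^nK)]+o(1).\tag{4.2}
$$

We now factor the left-hand side. The integrand vanishes unless $K\subset U_{4\eta,n}$. On this event, apply (2.3) with $V=U_{3\eta,n}$. Its boundary is $\Gamma\cup\epsilon_n\Gamma$, where $\Gamma=\partial U_{3\eta}$. For any constant $C'$, the mass of the loops in $\mathbb H$ that meet both $\{|z|\ge1/C'\}$ and $\{|z|\le C'\epsilon_n\}$ tends to zero. Consequently, uniformly in $K\subset U_{4\eta,n}$,
$$
\omega(\Psi_n,K)=\omega_n(K)+\tilde\omega_n(\lambda^nK)+o(1),
$$
where
$$
\omega_n(K)=\Lambda(K,\Gamma)-\Lambda(\Psi_n(K),\Psi_n(\Gamma))
$$
and $\tilde\omega_n$ is defined in the same way from $\tilde\Psi_n$. Define
$$
X_n(K)=1_{\{K\subset U_{4\eta,n}\}}e^{\frac c2\omega_n(K)}F_1(\Psi_n(K)),\qquad
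\tilde X_n(K)=1_{\{\epsilon_nK\subset U_{4\eta,n}\}}e^{\frac c2\tilde\omega_n(K)}F_2(\tilde\Psi_n(K)).
$$
These functions are uniformly bounded: where they are nonzero, the two arguments of each $\Lambda$ are at spherical distance bounded away from zero. Hence, uniformly in $K$,
$$
\Psi_n^*F^{(n)}(K)=X_n(K)\tilde X_n(\lambda^nK)+o(1).
$$

By Lemma 2.1, for every fixed $K$,
$$
X_n(K)-1_{\{K\subset U_{4\eta,n}\}}\phi^*F_1(K)\to0,\qquad
\tilde X_n(K)-1_{\{\epsilon_nK\subset U_{4\eta,n}\}}\tilde\phi^*F_2(K)\to0.
$$
Both limits hold in $L^1(\mathbf P)$. Since $\lambda^nK$ has law $\mathbf P$, the second still holds in $L^1$ when $K$ is replaced by $\lambda^nK$. The product $\phi^*F_1(K)\,\tilde\phi^*F_2(\lambda^nK)$ already vanishes unless $K\subset U_{4\eta,n}$, so the indicators can be dropped. Thus (4.2) becomes
$$
\mathbf E\big[\phi^*F_1(K)\,\tilde\phi^*F_2(\lambda^nK)\big]=p\,\mathbf E[F_1(K)F_2(\lambda^nK)]+o(1).
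$$
Averaging over $n$ and using ergodicity, we get
$$
\mathbf E[\phi^*F_1]\ \mathbf E[\tilde\phi^*F_2]=p\ \mathbf E[F_1]\ \mathbf E[F_2].
$$

By the choice of $\eta$, we can fix $F_2$ with $\mathbf E[F_2]>0$ and $\mathbf E[\tilde\phi^*F_2]>0$. As $F_1$ is arbitrary, $\phi$ is a symmetry on $\phi^{-1}(U_{5\eta})$, which contains $U_{6\eta}$. Lemma 3.1(1) gives $u\in\mathfrak g$. Exchanging the roles of $F_1$ and $F_2$ gives $v\in\mathfrak g$. ∎

**Corollary 4.2.** *Let $y_n\in\mathfrak g$ extend holomorphically to $W_R\cap\epsilon_nW_R$. If $y_n$ converges on two scales to $(u,v)$ and $\chi(y_n)$ converges in $\mathbb R$, then $u,v\in\mathfrak g$.*

**Proof.** Let $\psi_n$ be the time-$\delta_n$ map of $y_n$. Choose $\delta_n\le1/n$ so small that $\psi_n$ is defined on $U_{1/n,n}$ and $|h_n-y_n|\le1/n$ there. Then apply Proposition 4.1. ∎

The field $z^j$ has a pole at infinity and does not belong to $\mathcal O$. Nevertheless, we can take certain brackets with it.

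**Corollary 4.3.** *Let $j\ge1$, and suppose that some element of $\mathfrak g$ vanishes to order exactly $j$ at $0$. If $v\in\mathfrak g$ and $v(z)=O(z^{-j})$ at infinity, then*
$$
[z^j,v]=z^j(D-j)v\in\mathfrak g.
$$

**Proof.** Take $u\in\mathfrak g$ with $u(z)\sim z^j$ at $0$, and let $b=\lim_{z\to\infty}z^jv(z)$. By Lemma 3.1, the function
$$
y_n=\epsilon_n^{-j}\,[u,\,v(\cdot/\epsilon_n)]
$$
belongs to $\mathfrak g$, and $\chi(y_n)=0$. This sequence converges on two scales to $\big([u,bz^{-j}],\,[z^j,v]\big)$. ∎

## 5 Scale invariance

In this section and the next, we also assume that **$\Phi_A$ is a symmetry of $\mathbf P$**, for some nonempty hull $A$. We put $f=\Phi_A^{-1}$ and choose $R$ so that $f$ is a chart on $W_R$.

**Proposition 5.1.** *$\mathbf P$ is invariant under all dilations.*

The proof rests on two lemmas.

**Lemma 5.2.** *Let $\phi$ be a symmetry on $U$, with $\mathbf P[K\subset U]>0$. Then $\mathbf P$ is invariant under the dilations by $\phi'(0)$ and by $\phi'(\infty)$.*

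**Proof.** Let $F$ be bounded and Lipschitz. By Birkhoff's theorem, the Cesàro means of $F(\lambda^n\phi'(0)K)$ converge almost surely to $\mathbf E[F(\phi'(0)K)]$.

The image under $\phi$ of $1_{\{K\subset U\}}\mathbf P$ is absolutely continuous with respect to $\mathbf P$. So, for almost every $K\subset U$, the Cesàro means of $F(\lambda^n\phi(K))$ converge to $\mathbf E[F(K)]$. By (2.2), the two limits agree. For $\phi'(\infty)$, use $\lambda^{-n}$ in place of $\lambda^n$. ∎

**Lemma 5.3.** *$\mathfrak g\ne\{0\}$.*

**Proof.** Let $r=f'(0)>1$. By Lemma 5.2, $g=f/r$ is a symmetry. For $\epsilon=\epsilon_n$, so is $f_\epsilon(z)=\epsilon f(z/\epsilon)$. Hence
$$
\psi_n=g^{-1}\circ f_\epsilon^{-1}\circ g\circ f_\epsilon
$$
is a symmetry with multiplier $1$.

We first check that $\psi_n$ is defined on $U_{\eta,n}$ for large $n$. On $U_\eta$, the ratio $|f(z)/z|$ is bounded away from $0$ and $\infty$. Also, $f(U_\eta)$ is at positive $d$-distance from the complement of $f(W_R)$. Since $f'(\infty)=g'(0)=1$, for any constant $C$ the following hold in the distance $d$:

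* $f_\epsilon^{\pm1}$ moves the points of $\{|z|\ge\sqrt\epsilon/C\}$ by $O(\sqrt\epsilon)$;
* $g^{\pm1}$ moves the points of $\{|z|\le C\sqrt\epsilon\}$ by $O(\sqrt\epsilon)$.

Let $z\in U_{\eta,n}$. If $|z|\ge\sqrt\epsilon$, its four successive images are within $O(\sqrt\epsilon)$ of $z,\,g(z),\,g(z),\,z$. If $|z|\le\sqrt\epsilon$, they are within $O(\sqrt\epsilon)$ of $f_\epsilon(z),\,f_\epsilon(z),\,z,\,z$. In both cases each step is defined.

Since $f$ is not linear, there are $j,m\ge1$ and $\beta,\gamma\ne0$ such that
$$
f(z)=z\big(1+\beta z^{-j}+O(z^{-j-1})\big)\ \text{ at }\infty,\qquad
g(z)=z\big(1+\gamma z^m+O(z^{m+1})\big)\ \text{ at }0.
$$
First-order expansion gives, locally uniformly on $W_R\setminus\{0,\infty\}$,
$$
\frac{\psi_n(z)}z-1=\epsilon^ju_0(z)+O(\epsilon^{j+1}),\qquad
\frac{\psi_n(\epsilon z)}{\epsilon z}-1=\epsilon^mv_0(z)+O(\epsilon^{m+1}),
$$
where
$$
u_0=\beta\Big(z^{-j}-\frac{g^{1-j}}{zg'}\Big),\qquad
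v_0=\gamma\Big(\frac{f^{1+m}}{zf'}-z^m\Big).
$$
Here the exponents denote ordinary powers. Neither function vanishes identically, because $u_0\sim\beta(1-r^j)z^{-j}$ at infinity and $v_0\sim\gamma(r^m-1)z^m$ at $0$.

Apply Proposition 4.1 with $\delta_n=\epsilon_n^{\min(j,m)}$. The limit on two scales is $(u_0,0)$, $(u_0,v_0)$ or $(0,v_0)$, according as $j<m$, $j=m$ or $j>m$. In each case, $\mathfrak g$ has a nonzero element. ∎

**Proof of Proposition 5.1.** It suffices to find $w\in\mathfrak g$ with $w(\infty)\ne0$. Indeed, $(\phi_t^w)'(\infty)=e^{tw(\infty)}$, and Lemma 5.2 applies to $\phi^w_t$ for all small $t$.

Take a nonzero $u\in\mathfrak g$. If $u$ is constant, we are done. Otherwise it is not a polynomial, so infinitely many of its Taylor coefficients at $0$ are nonzero. The operator $Su=u(\lambda\,\cdot)$ preserves $\mathfrak g$. If the coefficient of $z^k$ in $u$ is nonzero, then
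$$
(S-1)(S-\lambda)\cdots(S-\lambda^{k-1})u
$$
vanishes to order exactly $k$ at $0$. Hence the set $J_0$ of positive integers that are orders of vanishing at $0$ of elements of $\mathfrak g$ is infinite.

Taking brackets shows that the sum of two distinct elements of $J_0$ is in $J_0$. Pick $k<l$ in $J_0$. Adding $k$ repeatedly to $l$ gives $(k+1)l\in J_0$. Adding $l$ repeatedly then shows that $J_0$ contains all large multiples of $l$.

The same reasoning applies to the set $J_\infty$ of orders of vanishing at infinity. So there is a $j\in J_0\cap J_\infty$. Choose $v\in\mathfrak g$ with $v(z)\sim z^{-j}$ at infinity. By Corollary 4.3, $w=z^j(D-j)v\in\mathfrak g$, and $w(\infty)=-2j\neq 0$. ∎

## 6 The Loewner vector fields

Put
$$
u_+(z)=\frac2{z-1},\qquad u_-(z)=u_+(-z),\qquad u_s(z)=\frac1{z^2-1}.
$$

**Proposition 6.1.** *If $A$ is symmetric, then $u_s\in\mathfrak g$. If $A$ is not symmetric, then $u_+\in\mathfrak g$ when $A$ meets $(0,\infty)$, and $u_-\in\mathfrak g$ when $A$ meets $(-\infty,0)$.*

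### 6.1 Multiplication by powers of $z$

By Proposition 5.1, the constant $1$ belongs to $\mathfrak g$. Since $Du=[1,u]$, the operator $D$ preserves $\mathfrak g$, and $\chi\circ D=0$.

**Lemma 6.2.** *If $w\in\mathcal O$, $k\ge1$ and $(D-k)w\in\mathfrak g$, then $w\in\mathfrak g$.*

**Proof.** Let $y=(D-k)w$, and set
$$
y_n(z)=w(z)-\epsilon_n^kw(z/\epsilon_n)=-\int_0^{n\log\lambda}e^{-ks}y(e^sz)\,ds.
$$
Lemma 3.1, applied to Riemann sums, shows that $y_n\in\mathfrak g$ and $\chi(y_n)\to-\chi(y)/k$. The sequence $y_n$ converges on two scales to $(w,w(0))$, so Corollary 4.2 applies. ∎

Define $M:\mathcal O_R\to\mathcal O_R$ by
$$
Mv(z)=z\big(v(z)-v(\infty)\big).
$$
Then $M^jv-z^jv$ is a polynomial, and it is zero when $v=O(z^{-j})$ at infinity. A direct computation gives $MD=(D-1)M$.

**Lemma 6.3.** *Let $j\ge1$, and suppose that some $u\in\mathfrak g$ has a nonzero coefficient of $z^j$ at $0$. Then $M^j\mathfrak g\subset\mathfrak g$.*

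**Proof.** The element $D(D-1)\cdots(D-j+1)u$ of $\mathfrak g$ vanishes to order exactly $j$ at $0$. For $v\in\mathfrak g$, the element $\tilde v=D(D+1)\cdots(D+j-1)v$ is $O(z^{-j})$ at infinity. By Corollary 4.3, $\mathfrak g$ contains
$$
z^j(D-j)\tilde v=M^j(D-j)\tilde v=(D-2j)(D-1)(D-2)\cdots(D-j)\,M^jv.
$$
Now apply Lemma 6.2 to each of the $j+1$ factors. ∎

### 6.2 Proof of Proposition 6.1

The geometry of $A$ enters through the function
$$
v_A(z)=\frac{f(z)}{zf'(z)}\in\mathcal O_R.
$$
On $U_\eta$ and for small $t$, its flow is $z\mapsto f^{-1}(e^tf(z))$. So $v_A\in\mathfrak g$ by Lemma 3.1(1).

**Lemma 6.4.** *The function $v_A$ is even if and only if $A$ is symmetric. If $A$ meets $(0,\infty)$, then $v_A$ does not extend holomorphically across $[1/R,R]$.*

**Proof.** We have $1/v_A=1+D\log(f(z)/z)$ near $0$. So $v_A$ is even exactly when $f$ is odd, that is, when $f$ commutes with $z\mapsto-\bar z$. This happens exactly when $A$ is symmetric.

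Suppose that $v_A$ extends across $[1/R,R]$. It is then holomorphic and real along $(0,\infty)$. On $\mathbb H$, the function $\log f$ has derivative $1/(zv_A)$. It is bounded near each $x>0$, because $f$ is injective and maps neighborhoods of $0$ and $\infty$ onto neighborhoods of these points. Hence $v_A$ has no zero on $(0,\infty)$.

It follows that $\log f$ extends holomorphically across $(0,\infty)$, with a real and nonvanishing derivative there. So $f$ maps $(0,\infty)$ onto itself with positive derivative. Therefore $\mathbb H\setminus A=f(\mathbb H)$ contains a half-disk about each positive point, and $A\cap(0,\infty)=\emptyset$. ∎

By reflection, we may assume that $A$ meets $(0,\infty)$. We must show that $u_s\in\mathfrak g$ if $A$ is symmetric, and that $u_+\in\mathfrak g$ if it is not.

By Lemma 6.4, $v_A$ is not constant, so it has a nonzero coefficient of $z^j$ at $0$ for some $j\ge1$. If $A$ is symmetric, $j$ is even. If $A$ is not symmetric, we choose $j$ odd.

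The space $\mathcal V=\mathfrak g\cap\mathcal O_R$ is closed, contains $1$ and $v_A$, and is stable under $D$ and $M^j$. Let $\ell$ be a continuous linear functional on $\mathcal O_R$ that vanishes on $\mathcal V$. By the Hahn–Banach theorem, it suffices to show that $\ell(u_s)=0$ in the symmetric case and $\ell(u_+)=0$ in the other case.

The complex-linear extension of $\ell$ to all holomorphic functions on $W_R$ is integration against a complex measure $\nu$ with compact support in $W_R$. The function
$$
q(\zeta)=\int\frac{\nu(dz)}{z-\zeta}
$$
is holomorphic near $I_R$. Let $\Delta$ be a thin closed rectangle containing $[1/R,R]$ in its interior, such that $\Delta\cup(-\Delta)$ misses the support of $\nu$. Since $\ell(1)=0$, Cauchy's formula gives
$$
\ell(u)=\frac1{2\pi i}\oint_{\partial\Delta\,\cup\,\partial(-\Delta)}u(\zeta)q(\zeta)\,d\zeta,\qquad u\in\mathcal O_R.
$$
Let $v$ be any of the functions $D^kv_A$, $k\ge0$. Then $M^{jn}v$ belongs to $\mathcal V$ and differs from $z^{jn}v$ by a polynomial. Thus
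$$
\oint_{\partial\Delta\,\cup\,\partial(-\Delta)}\zeta^{jn}\,v(\zeta)q(\zeta)\,d\zeta=0,\qquad n\ge0.\tag{6.1}
$$

Set $\tilde q(\zeta)=q(\zeta)-q(-\zeta)$ if $A$ is symmetric, and $\tilde q=q$ otherwise. We claim that
$$
\oint_{\partial\Delta}\zeta^n\,v(\zeta)\tilde q(\zeta)\,d\zeta=0,\qquad n\ge0.\tag{6.2}
$$
Suppose first that $A$ is not symmetric. As $j$ is odd and $\Delta$ is thin, $\zeta\mapsto\zeta^j$ is injective near $\Delta\cup(-\Delta)$ and maps this set onto two disjoint closed Jordan domains. By Runge's theorem, the function equal to $\zeta^n$ on $\Delta$ and to $0$ on $-\Delta$ is a uniform limit of polynomials in $\zeta^j$. So (6.1) implies (6.2).

If $A$ is symmetric, then $\zeta^{jn}v(\zeta)$ is even, and (6.1) reads $\oint_{\partial\Delta}\zeta^{jn}v\tilde q\,d\zeta=0$. Runge's theorem on $\Delta$ alone now gives (6.2).

By (6.2), the Cauchy integral of $v\tilde q$ over $\partial\Delta$ vanishes outside $\Delta$. So $v\tilde q$ extends holomorphically across $[1/R,R]$.

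Suppose that $\tilde q$ is not identically zero on $\Delta$. Then $v_A$ is meromorphic in $\Delta$, and for every $k$ the orders of the poles of $D^kv_A$ are bounded by the orders of the zeros of $\tilde q$. Since $D$ raises the order of a pole in $\Delta$ by one, $v_A$ has no pole there. This contradicts Lemma 6.4.

Hence $\tilde q(1)=0$. In the symmetric case $\tilde q(1)=2\ell(u_s)$, and in the other case $\tilde q(1)=\ell(u_+)/2$. This proves Proposition 6.1. ∎

## 7 Proof of Theorem 1.1

### 7.1 The ergodic case

We keep the assumptions of Sections 4–6. Scale invariance is Proposition 5.1, and it remains to prove the second assertion of the theorem.

Suppose that $u_+\in\mathfrak g$, and put $\alpha_+=-\chi(u_+)/2$. Since $(\phi_t^{u_+})'(0)=e^{-2t}$, the multiplier of $\phi^{u_+}_t$ is $(\phi_t^{u_+})'(0)^{\alpha_+}$. By scale invariance and composition, $\Phi_B$ is a symmetry with multiplier $\Phi_B'(0)^{\alpha_+}$ for every elementary hull $B$. By (2.1) and Lemma 2.2(a), the same holds for all $B\in\mathcal Q_+$.

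Likewise, $u_-\in\mathfrak g$ gives the result on $\mathcal Q_-$, with exponent $\alpha_-=-\chi(u_-)/2$. In view of Proposition 6.1, this settles the cases $\mathcal Q(A)=\mathcal Q_\pm$.

If $\mathcal Q(A)=\mathcal Q^*$, then both $u_+$ and $u_-$ belong to $\mathfrak g$. We have
$$
[u_+,u_-]=\frac{-8z}{(z^2-1)^2}=(D+1)(u_+-u_-).
$$
Applying $\chi$ gives $\alpha_+=\alpha_-$. Every $\Phi_B$ is of the form $\Phi_{B_+}\circ\Phi_{B_-}$ with $B_\pm\in\mathcal Q_\pm$, so the result holds on $\mathcal Q^*$.

Finally, let $\mathcal Q(A)=\mathcal Q_s$, so that $u_s\in\mathfrak g$. For $B\in\mathcal Q_s$, the map $\Phi_B^{-1}$ commutes with $z\mapsto-\bar z$, and therefore maps the positive imaginary axis onto itself. Hence $B'=\{z^2:z\in B,\ \operatorname{Re}z>0\}$ belongs to $\mathcal Q_+$, and
$$
\Phi_B(z)^2=\Phi_{B'}(z^2).
$$
This is a bijection from $\mathcal Q_s$ to $\mathcal Q_+$ that respects composition. It sends the flow of $u_s$ to that of $u_+$, and (2.1) lifts to locally uniform convergence of the inverse maps on $W_{\sqrt R}$. Since $(\phi_t^{u_s})'(0)=e^{-t}$, the argument given for $\mathcal Q_+$ proves the result on $\mathcal Q_s$, with $\alpha=-\chi(u_s)$.

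### 7.2 The general case

Let $\mathbf P$ be $c$-covariant under $a\Phi_A$ and $\lambda a\Phi_A$, where $a>0$ and $\lambda>1$. Taking $F=1$ in (1.1) shows that the two multipliers have the same value $p$. Comparing the two relations then shows that $\mathbf P$ is invariant under $K\mapsto\lambda K$.

Let $\Theta(K)$ be the weak limit of $N^{-1}\sum_{n=1}^N\delta_{\lambda^{-n}K}$, when it exists as a probability measure on $\mathcal K$. We use the ergodic decomposition theorem in the following form. If $\mathbf Q$ is a probability measure invariant under $K\mapsto\lambda K$, then $\Theta$ is $\mathbf Q$-almost surely defined and ergodic, and $\mathbf Q=\int\theta\,\pi_{\mathbf Q}(d\theta)$, where $\pi_{\mathbf Q}$ is the law of $\Theta$. Moreover, each ergodic $\theta$ is carried by $\{\Theta=\theta\}$.

For a law $\theta$, let $T\theta$ be the measure $F\mapsto\int\Phi_A^*F\,d\theta$, and let $m(\theta)$ be its total mass. By (2.2), $\Theta(\Phi_A(K))=\Theta(K)$ whenever $K$ avoids $A$ and $\Theta(K)$ exists. So for ergodic $\theta$, the measure $T\theta$ is also carried by $\{\Theta=\theta\}$.

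Let $\mathbf P'$ be the law of $K/a$ under $\mathbf P$. Our hypothesis gives $T\mathbf P=p\mathbf P'$, that is,
$$
\int T\theta\ \pi_{\mathbf P}(d\theta)=p\int\theta\ \pi_{\mathbf P'}(d\theta).
$$
Taking images under $\Theta$, we obtain
$$
m(\theta)\,\pi_{\mathbf P}(d\theta)=p\,\pi_{\mathbf P'}(d\theta).\tag{7.1}
$$
By uniqueness of the disintegration along $\Theta$, for $\pi_{\mathbf P'}$-almost every $\theta$ we have $0<m(\theta)<\infty$ and $T\theta=m(\theta)\theta$.

Section 7.1 applies to each such $\theta$. In particular, each is scale-invariant. So $\mathbf P'$ is scale-invariant, and $\mathbf P=\mathbf P'$. Now (7.1) gives $m(\theta)=p$ almost everywhere.

Since $A\in\mathcal Q(A)$, the exponent $\alpha$ of $\theta$ satisfies $\Phi_A'(0)^\alpha=p$. As $\Phi_A'(0)<1$, this exponent is the same for almost all $\theta$. Integrating the covariance relations over $\theta$ completes the proof. ∎

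## 8 Examples and remarks

**Proof of Proposition 1.3.** 1. Suppose that $\mathcal R\ne\{\emptyset\}$. By Theorem 1.1, $\mathbf P$ is scale-invariant, and $\mathcal R$ is a union of some of the four classes. Also, $\{\Phi_A:A\in\mathcal R\}$ is closed under composition.

If $\mathcal R$ contains both $\mathcal Q_+$ and $\mathcal Q_-$, it is therefore $\mathcal Q^*$. Suppose next that it contains nonempty hulls $A\in\mathcal Q_\pm$ and $A'\in\mathcal Q_s$. The hull removed by $\Phi_A\circ\Phi_{A'}$ contains $A'$, so it meets both half-lines. It is not symmetric, because $\Phi_{A'}$ commutes with $z\mapsto-\bar z$ and $\Phi_A$ does not. So again $\mathcal R=\mathcal Q^*$. Only the five listed cases remain.

2. Let $\kappa\in(0,4]$ correspond to $c$.

* Chordal SLE$_\kappa$ has law $\mathbf P_{c,(6-\kappa)/(2\kappa)}$, and gives $\mathcal R=\mathcal Q^*$.
* For $\rho>0$, the SLE$_\kappa(\rho)$ with force point $0^-$ is a simple curve in $\mathbb H$ from $0$ to $\infty$ [MS]. It is $c$-covariant under all maps removing hulls of $\mathcal Q_+$; see [D] and [Q21, §6.2]. Its driving function has positive drift, so its law is not symmetric about the imaginary axis. Every $\mathbf P_{c,\alpha}$ is symmetric, by uniqueness. Hence $\mathcal R=\mathcal Q_+$. The mirror image gives $\mathcal Q_-$.
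* The Dirac mass on the positive imaginary axis satisfies (1.1) for all symmetric hulls, and fails it for any hull that meets this axis. Hence $\mathcal R=\mathcal Q_s$.
* The Dirac mass on any other ray gives $\mathcal R=\{\emptyset\}$, since each of the four classes contains a hull that meets the ray.

3. Let $\Phi$ remove $A\neq\emptyset$. Let $K_0\in\mathcal K$ be a simple curve that meets $A$ and is not a ray, and put $K_{n+1}=\Phi^{-1}(K_n)$. The law $\sum_{n\ge0}2^{-n-1}\delta_{K_n}$ is $0$-covariant under $\Phi$, with $p=1/2$. It is not scale-invariant, because its atom $K_0$ has infinitely many distinct dilates. ∎

It matters in Theorem 1.1 that the two maps remove the same hull, since this is what supplies a dilation. As observed in [LSW, Remark 7.2], covariance under one map for each hull, namely under all the normalized maps $\Phi_A$, does not imply scale invariance.
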